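\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}

\begin{document}

\title{Competition Does Not Raise the Cost of Selling Separately}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sale of $k$ goods to $n$ bidders with independent, additive values. We show that the worst-case ratio between optimal dominant-strategy revenue and the revenue from separate auctions does not depend on $n$: for every $k$, it equals the single-buyer ratio $\beta_k$. We also determine how the bound improves with competition: selling jointly gains at most $\beta_k-1$ times the sum of the bidders' marginal contributions to separate-auction revenue, and this is sharp. We give three applications. The first identifies the worst case when values are regular, the second allows multiple units and production costs, and the third shows that Bayesian mechanisms raise the worst-case ratio by at most $1/2$.
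\end{abstract}

\section{Introduction}

A seller with several goods usually runs a separate auction for each. This practice is easy to implement, but it can forgo revenue even when all values are independent, because a joint mechanism can offer bundles and lotteries. How large can the loss be? Can it be larger with many bidders than with one? Which feature of competition determines it? Following \citet{HN}, the first question has been studied intensively for a single buyer. Much less is known about the other two, because optimal multi-good auctions are known only in special cases.

In this paper, we settle the last two questions for dominant-strategy mechanisms. We allow any number of goods, any number of asymmetric bidders, and irregular value distributions. Let $\beta_k$ be the worst-case ratio of optimal revenue to separate-selling revenue for \emph{one} buyer and $k$ independent goods. Let $\SRev$ be the revenue from separate optimal auctions, and let $\Delta$ be the sum, over bidders, of the amount by which $\SRev$ falls when that bidder leaves.

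Our first main result (Theorem~\ref{thm:bound}) is that no dominant-strategy mechanism earns more than
\[
\SRev+(\beta_k-1)\,\Delta .
\]
Our second main result (Theorem~\ref{thm:exact}) is that this bound is sharp. Because $\Delta\le\SRev$, the worst-case ratio with $n$ bidders is exactly $\beta_k$, for every $n$ and $k$. Neither result requires knowing $\beta_k$. Every upper bound for one buyer is therefore an upper bound for any number of bidders, with no loss in the constant.

We develop three applications. In the first, values are regular, and we show that the worst case, for any number of bidders, is approached by one bidder with identical equal-revenue values (Proposition~\ref{prop:regular}). In the second, goods come in several units and are costly to produce, and the worst-case ratio is again $\beta_k$ (Proposition~\ref{prop:matroid}). In the third, the seller may use Bayesian mechanisms. Here we fall short of an exact answer: we show that the ratio lies between $\beta_k$ and $\beta_k+1/2$ (Proposition~\ref{prop:bic}).

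\paragraph{Discussion of Intuition.}
Fix the types of a bidder's rivals. The bidder then faces a menu, and the seller faces an opportunity cost for each good, namely the highest rival marginal revenue. It is tempting to apply the single-buyer bound to each bidder's values net of these costs and add up. This counts too much. It allows the seller to collect the full rent of the strongest bidder and, at the same time, to give the good to someone else.

The remedy is a stronger single-buyer bound that charges the seller for every unit of positive marginal revenue that she leaves unserved. We show that the stronger bound follows from the ordinary one, applied to a \emph{different} buyer. We stretch the upper tail of each value distribution as far as is possible without raising its monopoly profit. Any menu for the original buyer then becomes a menu for the stretched buyer, and the new menu collects the unserved marginal revenue as an extra payment.

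\subsection{Related Literature}

There is a large literature on revenue guarantees for separate selling to one buyer. \citet{HN} show that $\beta_2\le2$ and that $\beta_k$ grows at least logarithmically. \citet{LY} prove a matching order of growth, and \citet{BILW} show that $\beta_k\le\ln k+3$. \citet{HR19} improve the two-good bound to $1+1/\sqrt e$, and to $1+1/e$ under regularity. \citet{GH} prove that $\beta_k\le H_k:=\sum_{l=1}^k1/l$ and determine the exact ratio for two identically distributed goods. We take the single-buyer problem as given.

Bounds for several bidders have come from reworking particular single-buyer proofs. \citet{HN} extend their factor $2$ for two goods, and \citet{BILW} obtain $\ln k+6$ for $k$ goods. General reductions from many bidders to one are due to \citet{Alaei}, who relaxes supply to hold in expectation, and \citet{Yao15}, who conditions on the rivals' highest values; see also \citet{CDW}. These reductions lose a constant factor. We borrow Yao's idea of conditioning on rivals, but we use their ironed marginal revenues \citep{Myerson,BR} in place of their values, and our reduction is lossless.

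Two further ingredients have precedents. Fixing the values of some goods and absorbing them into the price is the marginal-mechanism construction of \citet{HN}. Our change of menu is best understood through the concavity of total value minus utility, a function that is central in \citet{Huang}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states the main results. Section~\ref{sec:sketch} outlines their proof. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proof} gives the full proof.

\section{Model}\label{sec:model}

A seller has one unit of each good $j\in\{1,\dots,k\}$. Bidder $i\in\{1,\dots,n\}$ has value $X_{ij}\ge0$ for good $j$. The $nk$ values are mutually independent and bounded. Bidders are risk neutral and have additive values.

A \emph{mechanism} maps reported values measurably to allocation probabilities $a_{ij}\ge0$, with $\sum_i a_{ij}\le1$, and to integrable payments $p_i$. A bidder with values $x_i$ obtains $x_i\cdot a_i-p_i$. The mechanism is \emph{dominant-strategy} if, for all reports of the others, truthful reporting is optimal and yields nonnegative utility. It is \emph{Bayesian} if both conditions hold in expectation over the others' values. Let $\Rev^D$ and $\Rev^B$ be the suprema of expected revenue over the two classes.

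For a bounded value $X$, let $x(q):=\max\{t:\P(X\ge t)\ge q\}$ for $q\in(0,1]$. We write $X=x(q)$, where the \emph{quantile} $q$ is uniform on $(0,1)$. The \emph{revenue curve} is $R(q):=qx(q)$, with $R(0):=0$, and $\overline R$ is its least concave majorant. Define the \emph{marginal revenue} and the \emph{monopoly profit at cost} $c\in\mathbb R$ by
\[
\psi(q):=\max\{\overline R'_+(q),0\},\qquad \pi(c):=\max_{q\in[0,1]}\{R(q)-cq\}.
\]
The maximum exists because $R$ is upper semicontinuous. The function $\pi$ is convex, nonincreasing and nonnegative. Replacing $R$ by $\overline R$ does not change it, so
\begin{equation}\label{eq:pi}
\pi(c)=\E\big[(\psi-c)^+\big]\qquad\text{for all }c\ge0 .
\end{equation}

We attach subscripts $ij$ to these objects and take the quantiles to be independent. Let $\psi^{(1)}_j$ and $\psi^{(2)}_j$ be the highest and second-highest of $\psi_{1j},\dots,\psi_{nj}$, with $\psi^{(2)}_j:=0$ if $n=1$. By \citet{Myerson}, separate optimal auctions earn
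\[
\SRev=\sum_j\E\big[\psi_j^{(1)}\big],
\]
which we assume is positive. Let $\SRev_{-i}$ be the same quantity without bidder $i$. The \emph{total marginal contribution} of the bidders is
\[
\Delta:=\sum_i\big(\SRev-\SRev_{-i}\big)=\sum_j\E\big[\psi_j^{(1)}-\psi_j^{(2)}\big]\;\in\;[0,\SRev].
\]

For a single buyer with independent, possibly unbounded, nonnegative values $Z=(Z_1,\dots,Z_k)$, let $\Rev(Z)$ be the optimal revenue and let $r(Z_j):=\sup_t t\,\P(Z_j\ge t)$. The \emph{single-buyer ratio} is
\[
\beta_k:=\sup\Big\{\frac{\Rev(Z)}{\sum_j r(Z_j)}:\ 0<\sum_j r(Z_j)<\infty\Big\}.
\]
It is finite, and $\Rev(Z)$ is unchanged if payments must be nonnegative \citep{HN}.

\subsection{Discussion of Assumptions}\label{subsec:assume}

\paragraph{Bounded Values.}
Restricting the definition of $\beta_k$ to bounded values does not change it. To see this, fix $Z$ and a mechanism with payment $p\ge0$, and condition each $Z_j$ on $Z_j\le L$. The values remain independent. The mechanism now earns at least $\E[p\,\mathbf 1\{Z\in[0,L]^k\}]$, which tends to $\E[p]$ as $L\to\infty$. The monopoly revenue of good $j$ is at most $r(Z_j)/\P(Z_j\le L)$, which tends to $r(Z_j)$.

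\paragraph{Irregular Values.}
Outside Section~\ref{subsec:regular}, distributions may have atoms, gaps and ironed intervals, and they may differ across bidders and goods.

\section{Main Result}\label{sec:main}

We first bound the gain from selling jointly (Section~\ref{subsec:bound}) and then show that the bound identifies the worst case (Section~\ref{subsec:exact}). An example and a discussion follow.

\subsection{The Gain from Selling Jointly}\label{subsec:bound}

\begin{theorem}\label{thm:bound}
For all $n$, $k$ and all value distributions,
\[
\Rev^D\le\SRev+(\beta_k-1)\,\Delta .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bound}.
\end{proof}

\citet{GH} show that one buyer with $k$ independent values has optimal revenue at most $H_k$ times the separate-selling revenue. This gives the following explicit bound.

\begin{cor}\label{cor:H}
For any number of bidders, $\Rev^D\le\SRev+(H_k-1)\Delta\le H_k\,\SRev$.
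\end{cor}

\begin{rmk}\label{rmk:iid}
Suppose that the bidders are identically distributed, and write $\SRev_n$ for the separate-auction revenue with $n$ of them. Then $\Delta=n(\SRev_n-\SRev_{n-1})$. Thus $\Delta/\SRev$ is the elasticity of revenue with respect to the number of bidders, and the proportional gain from selling jointly is at most $\beta_k-1$ times this elasticity.
\end{rmk}

\subsection{Characterization of the Worst Case}\label{subsec:exact}

\begin{theorem}\label{thm:exact}
Fix $k$.
\begin{itemize}
\item[(i)] For every $n\ge1$, the supremum of $\Rev^D/\SRev$ over all value distributions is $\beta_k$.
\item[(ii)] For every $n\ge3$ and $\delta\in(0,1]$, its supremum over the distributions with $\Delta=\delta\,\SRev$ is $1+(\beta_k-1)\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

\begin{rmk}
Part (i) is not a monotonicity statement about a given market. It says that no market with $n$ bidders is worse for separate selling than the worst markets with one buyer. When $\beta_k>1$, Theorem~\ref{thm:bound} also shows that a market can be close to the worst case only if $\sum_j\E[\psi_j^{(2)}]$ is a small fraction of $\SRev$.
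\end{rmk}

\subsection{An Example}

\begin{ex}\label{ex:uniform}
Let there be two goods, with all values uniform on $[0,1]$. Then $\psi=(2X-1)^+$, and $\pi(c)=(1-c)^2/4$ for $c\in[0,1]$. Separate auctions earn $(n-1+2^{-n})/(n+1)$ per good. With ten bidders, $\Delta/\SRev<0.221$. By Corollary~\ref{cor:H}, no dominant-strategy mechanism improves on separate auctions by more than $11.1\%$. Proposition~\ref{prop:regular} below lowers this figure to $6.2\%$.
\end{ex}

\subsection{Discussion of Intuition for Theorem~\ref{thm:bound} and Theorem~\ref{thm:exact}}

Consider one buyer from Example~\ref{ex:uniform}, and suppose that the goods have no opportunity cost. Replace each value $x$ by
\[
z=x\ \ \text{ if }x\le\tfrac12,\qquad z=\frac1{4(1-x)}\ \ \text{ if }x>\tfrac12 .
\]
Every price above $1/2$ now earns $1/4$, so the monopoly revenue is unchanged. Suppose that the original mechanism leaves a good unallocated with probability $1-a$ at marginal revenue $\psi$. The new mechanism leaves it unallocated with probability $(1-a)(1-\psi)^2$ and charges an additional $(1-a)\psi$.

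For instance, a type with values $(0.6,0.1)$ who bought nothing now has values $(0.625,0.1)$. He receives the first good with probability $0.36$ and pays $0.2$, which is his former marginal revenue.

Incentives are preserved because $x$ is the lower envelope of the lines $c+(1-c)^2z$, $c\in[0,1]$, and the line that attains the envelope has $c=\psi$. Each type's new option is priced with his own line. That line is exact for him and weakly overstates the loss of every other type who takes the option. The original revenue \emph{plus} the unserved marginal revenue is therefore a feasible single-buyer revenue, and $\beta_k$ bounds the sum.

\section{Proof Sketch for the Main Result}\label{sec:sketch}

The proof of Theorem~\ref{thm:bound} has three steps. In the first step, we construct the envelope for an arbitrary distribution and an arbitrary cost $C\ge0$. To each quantile $q$ with $x(q)>C$ we assign a number $y(q)\le1/q$ such that
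\[
x(q)=\min_{c\ge C}\{c+\pi(c)y(q)\},\ \text{ attained at }c=\max\{\psi(q),C\}.\tag{Claim 1}
\]
The bound $y(q)\le1/q$ ensures that the stretched value $\pi(C)y$ has monopoly revenue at most $\pi(C)$.

In the second step, we change the menu as above and obtain, for any single-buyer mechanism and any costs $C_1,\dots,C_k\ge0$,
\[
\E[p]\le\E\Big[\sum_ja_j\max\{\psi_j,C_j\}\Big]+(\beta_k-1)\sum_j\pi_j(C_j).\tag{Claim 2}
\]
Goods valued below cost need separate treatment, because their net values are negative. We reveal those values to the seller. This raises the monopoly profit of a good in some states and eliminates it in others, and leaves its expectation unchanged.

In the third step, we set $C_j$ equal to the highest rival marginal revenue. Then $\max\{\psi_j,C_j\}=\psi_j^{(1)}$ for \emph{every} bidder, so the first terms in Claim 2 add up to at most $\SRev$. The profits in the second terms add up to $\Delta$.

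For Theorem~\ref{thm:exact}, we start from a nearly worst-case buyer, shift his values up by a constant, and add two rivals whose values equal that constant.

\section{Applications}\label{sec:app}

Each application changes one part of the argument. Section~\ref{subsec:regular} uses the shape of the stretched distribution. Sections~\ref{subsec:supply} and~\ref{subsec:bic} use other choices of the costs in Claim 2, which is stated formally as Lemma~\ref{lem:buyer}.

\subsection{Regular Values and the Equal-Revenue Buyer}\label{subsec:regular}

Call a value \emph{regular} if it has a continuous, positive density $f$ on a compact interval and $\varphi(x):=x-G(x)/f(x)$ is nondecreasing there, where $G(x):=\P(X\ge x)$. Let $Y=(Y_1,\dots,Y_k)$ have independent \emph{equal-revenue} coordinates, so that $\P(Y_j\ge t)=1/t$ for $t\ge1$. Let $\rho_k:=\Rev(Y)/k$. \citet{HN} show that $\rho_2=1+W(1/e)\approx1.278$, where $W$ is the Lambert function.

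\begin{prop}\label{prop:regular}
If all values are regular, then $\Rev^D\le\SRev+(\rho_k-1)\Delta$. For every $n$ and $k$, the supremum of $\Rev^D/\SRev$ over regular distributions is $\rho_k$.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:bound} uses $\beta_k$ only in inequality \eqref{eq:beta} of the appendix. We show that this inequality holds with $\rho_k$.

Fix a good $j\in S$ in that proof, and drop its index. Let $p^*$ be the least value with $\varphi(p^*)\ge C$, and let $m:=p^*-C>0$. The revenue curve is concave, so $\pi(C)=mG(p^*)$. By the formula for $y$ in Lemma~\ref{lem:line}, the stretched value is $z=\pi(C)/q$ when $x(q)\ge p^*$, and $z=x(q)-C$ otherwise. Under the conditioning in that proof, $h(t):=t\,\P(z\ge t)$ therefore satisfies
\[
h(t)=\frac{t\,G(C+t)}{\theta}\quad(t\le m),\qquad h(t)=\frac{\pi(C)}{\theta}\quad(t\ge m).
\]
If $C+t$ is below the support, then $\theta=1$ and $h'(t)=1$. For the remaining $t<m$,
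\[
h'(t)=\frac{G(C+t)}{\theta}\cdot\frac{C-\varphi(C+t)}{t+C-\varphi(C+t)} .
\]
Both factors lie in $[0,1]$ and are nonincreasing in $t$. Hence there is a random variable $M\ge0$ with $\P(M>t)=h'(t)$ almost everywhere. It satisfies $h(t)=\E[\min\{t,M\}]$ and $\E[M]=\pi(C)/\theta$. Since $\P(MY_1\ge t)=\E[\min\{1,M/t\}]$ when $M$ and $Y_1$ are independent, $z$ has the law of $MY_1$.

The stretched values thus have the law of $(M_1Y_1,\dots,M_kY_k)$, with all factors independent and $M_j=0$ for $j\notin S$. Conditioning on the $M_j$, it suffices to prove that
\[
\Rev(m_1Y_1,\dots,m_kY_k)\le\rho_k\sum_jm_j\qquad\text{for all constants }m_j\ge0 .
\]
Take a mechanism $(a,p)$ for these values, and suppose that $\sum_jm_j>0$. The allocations $m_ja_j$ and the payment $p$ satisfy the incentive and participation constraints for a buyer with values $Y$. Add up the $k$ cyclic relabelings of this mechanism, and divide by $\sum_jm_j$. Each good is then allocated with probability at most one, and the revenue is $k\,\E[p]/\sum_jm_j$. This is at most $\Rev(Y)=k\rho_k$, as required.

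For sharpness, give bidder $1$ the values $Y_j$ conditioned on $Y_j\le L$. These are regular, with $\varphi(x)=x^2/L$. Give the other bidders values uniform on $[0,\varepsilon]$, which raises $\SRev$ by at most $k\varepsilon$. By the argument in Section~\ref{subsec:assume}, the ratio approaches $\rho_k$ as $L\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Supply Constraints and Production Costs}\label{subsec:supply}

Suppose that good $j$ can be supplied to any set of bidders that is independent in a loopless matroid, at a cost $\kappa_j\ge0$ per bidder served. A leading case is a stock of identical units, of which each bidder wants at most one. Let $w_{ij}:=(\psi_{ij}-\kappa_j)^+$, and let $V_j$ be the largest total weight $\sum_{i\in I}w_{ij}$ of an independent set $I$. By \citet{Myerson}, separate optimal auctions earn a profit of $\sum_j\E[V_j]$.

\begin{prop}\label{prop:matroid}
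Every dominant-strategy mechanism earns a profit of at most $\beta_k\sum_j\E[V_j]$.
\end{prop}

\begin{proof}
Fix a good and drop its index. Let $A_s:=\{i:w_i>s\}$. The greedy algorithm gives $V=\int_0^\infty\operatorname{rank}(A_s)\,ds$. Define
\[
t_i:=\sup\{s\ge0:\ i\in\operatorname{span}(A_s\setminus\{i\})\},
\]
with $\sup\varnothing:=0$. This threshold depends only on the rivals of $i$.

If $\max\{w_i,t_i\}>s$, then $i\in\operatorname{span}(A_s)$. An independent set $I$ contains at most $\operatorname{rank}(A_s)$ such bidders. If $t_i<s<w_i$, then $i$ belongs to every basis of $A_s$, and there are again at most $\operatorname{rank}(A_s)$ such bidders. Integrating over $s$ gives
\[
\sum_{i\in I}\max\{w_i,t_i\}\le V,\qquad\sum_i(w_i-t_i)^+\le V .
\]

Now apply Lemma~\ref{lem:buyer} to each bidder, conditional on the rivals' quantiles, with $C_{ij}=\kappa_j+t_{ij}$. We have $\max\{\psi_{ij},C_{ij}\}-\kappa_j=\max\{w_{ij},t_{ij}\}$ and $(\psi_{ij}-C_{ij})^+=(w_{ij}-t_{ij})^+$. Sum over bidders, subtract production costs, and use \eqref{eq:pi}. The profit is at most $\sum_j\E[V_j]+(\beta_k-1)\sum_j\E[V_j]$.
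\end{proof}

\subsection{Bayesian Mechanisms}\label{subsec:bic}

Bayesian mechanisms can earn strictly more than dominant-strategy mechanisms \citep{Yao17}. Their incentive constraints do not survive conditioning on the rivals, so we use deterministic costs. We choose them by a threshold rule of the kind familiar from prophet inequalities \citep{SC}.

\begin{prop}\label{prop:bic}
For all $n$ and $k$, the supremum of $\Rev^B/\SRev$ lies in $[\beta_k,\ \beta_k+\tfrac12]$.
\end{prop}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:exact}. For the upper bound, write $\beta:=\beta_k$ and $\lambda:=1/(\beta+\frac12)$. Let $P_j(t):=\P(\psi_j^{(1)}>t)$ and $c_j:=\inf\{t\ge0:P_j(t)\le\lambda\}$. Apply Lemma~\ref{lem:buyer} with costs $c_j$ to each bidder's interim mechanism, and sum. Since $\sum_ia_{ij}\le1$, identity \eqref{eq:pi} gives
\[
\Rev^B\le\sum_j\Big[c_j+\int_{c_j}^\infty\Big(P_j(t)+(\beta-1)\sum_i\P(\psi_{ij}>t)\Big)dt\Big].
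\]
For $t\ge c_j$ we have $P_j(t)\le\lambda$. By independence across bidders,
\[
\sum_i\P(\psi_{ij}>t)\le-\ln(1-P_j(t))\le P_j(t)\Big(1+\frac{\lambda}{2(1-\lambda)}\Big)=P_j(t)\Big(1+\frac1{2\beta-1}\Big).
\]
The integrand is therefore at most $(\beta+\frac12)P_j(t)$. For $t<c_j$ we have $P_j(t)>\lambda$, so $c_j\le(\beta+\frac12)\int_0^{c_j}P_j(t)\,dt$. Finally, $\sum_j\int_0^\infty P_j(t)\,dt=\SRev$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For dominant-strategy mechanisms and independent values, the worst-case cost of selling separately is determined by the single-buyer problem. Competition reduces the largest possible gain from selling jointly in proportion to the bidders' total marginal contribution. The proof turns unserved marginal revenue into payments from a buyer with stretched values.

We have not determined $\beta_k$ itself, and in particular whether $\beta_k=\rho_k$ for every $k$. Nor have we determined whether the additional $1/2$ for Bayesian mechanisms can be removed for every $k$.

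\begin{thebibliography}{99}
\bibitem[Alaei(2014)]{Alaei} Alaei, S. (2014): ``Bayesian Combinatorial Auctions: Expanding Single Buyer Mechanisms to Many Buyers,'' \emph{SIAM Journal on Computing}, 43, 930--972.
\bibitem[Babaioff et al.(2020)]{BILW} Babaioff, M., N. Immorlica, B. Lucier, and S. M. Weinberg (2020): ``A Simple and Approximately Optimal Mechanism for an Additive Buyer,'' \emph{Journal of the ACM}, 67(4).
\bibitem[Bulow and Roberts(1989)]{BR} Bulow, J. and J. Roberts (1989): ``The Simple Economics of Optimal Auctions,'' \emph{Journal of Political Economy}, 97, 1060--1090.
\bibitem[Cai et al.(2016)]{CDW} Cai, Y., N. R. Devanur, and S. M. Weinberg (2016): ``A Duality Based Unified Approach to Bayesian Mechanism Design,'' \emph{Proceedings of STOC}.
\bibitem[Giannakopoulos and Hahn(2026)]{GH} Giannakopoulos, Y. and J. Hahn (2026): ``On the Power of Determinism in Multi-Item Auctions,'' arXiv:2609.35711, version of November 3, 2026.
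\bibitem[Hart and Nisan(2017)]{HN} Hart, S. and N. Nisan (2017): ``Approximate Revenue Maximization with Multiple Items,'' \emph{Journal of Economic Theory}, 172, 313--347.
\bibitem[Hart and Reny(2019)]{HR19} Hart, S. and P. J. Reny (2019): ``The Better Half of Selling Separately,'' \emph{ACM Transactions on Economics and Computation}, 7(4).
\bibitem[Huang(2026)]{Huang} Huang, Y. (2026): ``A Bulow--Klemperer Theorem for Bundling and Improved Approximation Bounds for Simple Auctions,'' arXiv:2610.24973.
\bibitem[Li and Yao(2013)]{LY} Li, X. and A. C.-C. Yao (2013): ``On Revenue Maximization for Selling Multiple Independently Distributed Items,'' \emph{Proceedings of the National Academy of Sciences}, 110, 11232--11237.
\bibitem[Myerson(1981)]{Myerson} Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
\bibitem[Samuel-Cahn(1984)]{SC} Samuel-Cahn, E. (1984): ``Comparison of Threshold Stop Rules and Maximum for Independent Nonnegative Random Variables,'' \emph{Annals of Probability}, 12, 1213--1216.
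\bibitem[Yao(2015)]{Yao15} Yao, A. C.-C. (2015): ``An $n$-to-1 Bidder Reduction for Multi-item Auctions and Its Applications,'' \emph{Proceedings of SODA}.
\bibitem[Yao(2017)]{Yao17} Yao, A. C.-C. (2017): ``Dominant-Strategy versus Bayesian Multi-item Auctions: Maximum Revenue Determination and Comparison,'' \emph{Proceedings of EC}.
\end{thebibliography}

\appendix
\section{Proof of the Main Result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:bound}}\label{app:bound}

\paragraph{Step 1.}
We begin with a single bounded value.

\begin{lemma}[Supporting lines]\label{lem:line}
Let $q\in(0,1)$. Then $\psi(q)\le x(q)$. Suppose in addition that $0\le C<x(q)$, and set
\[
c(q):=\max\{\psi(q),C\},\qquad
y(q):=\begin{cases}\big(x(q)-c(q)\big)/\pi(c(q))&\text{if }\pi(c(q))>0,\\ 1/q&\text{otherwise.}\end{cases}
\]
Then $0<y(q)\le1/q$, and
\begin{equation}\label{eq:env}
x(q)=c(q)+\pi(c(q))\,y(q)\le c'+\pi(c')\,y(q)\qquad\text{for all }c'\ge C .
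\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\pi$,
\begin{equation}\label{eq:basic}
c'+\pi(c')/q'\ge x(q')\qquad\text{for all }c'\in\mathbb R,\ q'\in(0,1].
\end{equation}
Let $s:=\overline R'_+(q)$. Because $R$ is upper semicontinuous, the point $(q,\overline R(q))$ is a convex combination of two points on the graph of $R$. Both must lie on the supporting line of slope $s$. Thus there are $q_1\le q\le q_2$ with $R(q_l)-sq_l=\pi(s)$ for $l=1,2$. We first find $y_0\in(0,1/q]$ such that
\begin{equation}\label{eq:y0}
x(q)=s+\pi(s)y_0\le c'+\pi(c')y_0\qquad\text{for all }c'\in\mathbb R .
\end{equation}

Suppose that $\pi(s)=0$. Then $x(q)\ge x(q_2)=s$, while \eqref{eq:basic} gives $x(q)\le s$. So $y_0=1/q$ satisfies \eqref{eq:y0}.

Suppose that $\pi(s)>0$. Then $q_1>0$, and the increasing line $\ell(y):=s+\pi(s)y$ satisfies $\ell(1/q_l)=x(q_l)$. Since $x(q_2)\le x(q)\le x(q_1)$, there is $y_0\in[1/q_2,1/q_1]$ with $\ell(y_0)=x(q)$. By \eqref{eq:basic}, every line $c'+\pi(c')y$ is at least $\ell$ at both ends of this interval, and hence at $y_0$. Also $\ell(1/q)\ge x(q)$ by \eqref{eq:basic}, so $y_0\le1/q$. This proves \eqref{eq:y0}.

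In particular $s\le x(q)$, and so $\psi(q)\le x(q)$. If $s\ge C$, then $c(q)=s$ and $y(q)=y_0$, and we are done.

If $s<C$, then $c(q)=C$. We have $\pi(C)\ge q(x(q)-C)>0$, so $y:=y(q)=(x(q)-C)/\pi(C)>0$. Taking $c'=C$ in \eqref{eq:y0} shows that $y\le y_0\le1/q$. The function $g(c'):=c'+\pi(c')y$ is convex, and
\[
g(s)\le s+\pi(s)y_0=x(q)=g(C).
\]
Since $s<C$, convexity gives $g(c')\ge g(C)$ for all $c'\ge C$.
\end{proof}

\paragraph{Step 2.}
We next strengthen the single-buyer bound.

\begin{lemma}[Charging for unserved marginal revenue]\label{lem:buyer}
Consider one buyer with $k$ independent, bounded values. Let $(a,p)$ be an incentive compatible, individually rational mechanism with $a\in[0,1]^k$. For all $C_1,\dots,C_k\ge0$,
\[
\E[p]\le\E\Big[\sum_ja_j\max\{\psi_j,C_j\}\Big]+(\beta_k-1)\sum_j\pi_j(C_j).
\]
\end{lemma}

\begin{proof}
We regard $a$ and $p$ as functions of the quantiles $q=(q_1,\dots,q_k)$. The payment is bounded, because incentive compatibility bounds the difference between any two payments. Let $\theta_j:=\P(X_j>C_j)$, and note that $\pi_j(C_j)>0$ if and only if $\theta_j>0$.

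Condition on the set $S:=\{j:x_j(q_j)>C_j\}$ and on the quantiles of the goods outside $S$. The quantiles $q_j$, $j\in S$, are then independent and uniform on $(0,\theta_j)$. For $j\in S$, let $c_j=c_j(q_j)$ and $y_j=y_j(q_j)$ be given by Lemma~\ref{lem:line} with cost $C_j$. Define the stretched values
\[
z_j:=\pi_j(C_j)\,y_j\quad(j\in S),\qquad z_j:=0\quad(j\notin S).
\]
They are conditionally independent. Since $y_j\le1/q_j$, their conditional monopoly revenues satisfy
\begin{equation}\label{eq:r}
r(z_j)\le\pi_j(C_j)/\theta_j\qquad(j\in S).
\end{equation}

To each type $q$ we assign the following new option, with $\tilde a_j:=0$ for $j\notin S$:
\begin{align*}
\tilde a_j&:=1-(1-a_j)\,\frac{\pi_j(c_j)}{\pi_j(C_j)}\qquad(j\in S),\\
\tilde p&:=p-\sum_{j\notin S}a_jx_j+\sum_{j\in S}\big[(1-a_j)c_j-C_j\big].
\end{align*}
Because $c_j\ge C_j$ and $\pi_j$ is nonincreasing and nonnegative, $\tilde a_j\in[0,1]$.

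Let $q'$ be any type consistent with the conditioning, and mark its values by primes. In particular, $x_j'=x_j$ for $j\notin S$. Its utility from the new option of type $q$ is
\begin{align*}
z'\cdot\tilde a-\tilde p
&=\sum_{j\in S}\Big[z'_j+C_j-(1-a_j)\big(c_j+\pi_j(c_j)y'_j\big)\Big]+\sum_{j\notin S}a_jx_j-p\\
&\le\big(x'\cdot a-p\big)+\sum_{j\in S}\big(z'_j+C_j-x'_j\big).
\end{align*}
The inequality is \eqref{eq:env}, applied at $q'_j$ with $c'=c_j$, and it is an equality when $q=q'$. The last sum does not depend on the option chosen. It is nonnegative, by \eqref{eq:env} with $c'=C_j$. By the original incentive and participation constraints, each type therefore weakly prefers his own new option to every other new option and to buying nothing.

Offer the closure of this bounded set of options, together with the null option, and break ties in favor of the highest price. This is a mechanism for the values $z$ under which type $q$ pays at least $\tilde p(q)$. By the definition of $\beta_k$ and by \eqref{eq:r},
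\begin{equation}\label{eq:beta}
\E\big[\tilde p\mid S,(q_j)_{j\notin S}\big]\le\Rev(z)\le\beta_k\sum_{j\in S}\frac{\pi_j(C_j)}{\theta_j}.
\end{equation}
This also holds when $S$ is empty, since then $\tilde p=p-x\cdot a\le0$. Good $j$ belongs to $S$ with probability $\theta_j$. Taking expectations gives
\[
\E[\tilde p]\le\beta_k\sum_j\pi_j(C_j).
\]

It remains to compare $\tilde p$ with $p$. For $j\in S$,
\[
(1-a_j)c_j-C_j=(\psi_j-C_j)^+-a_j\max\{\psi_j,C_j\}.
\]
For $j\notin S$, Lemma~\ref{lem:line} gives $\psi_j\le x_j\le C_j$, so the right side equals $-a_jC_j\le-a_jx_j$. Hence
\[
\tilde p\ge p-\sum_ja_j\max\{\psi_j,C_j\}+\sum_j(\psi_j-C_j)^+ .
\]
Taking expectations and using \eqref{eq:pi} proves the lemma.
\end{proof}

\paragraph{Step 3.}
Fix a dominant-strategy mechanism. Let $C_{ij}:=\max_{i'\ne i}\psi_{i'j}$, with $C_{ij}:=0$ if $n=1$. Condition on the quantiles of the rivals of bidder $i$. The costs $C_{ij}$ are then constants, bidder $i$'s values have their original product distribution, and $(a_i,p_i)$ is incentive compatible and individually rational. We have $\max\{\psi_{ij},C_{ij}\}=\psi_j^{(1)}$, so Lemma~\ref{lem:buyer} and \eqref{eq:pi} give
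\[
\E[p_i]\le\sum_j\E\big[a_{ij}\psi_j^{(1)}\big]+(\beta_k-1)\sum_j\E\big[(\psi_{ij}-C_{ij})^+\big].
\]
For each good,
\[
\sum_ia_{ij}\le1,\qquad\sum_i(\psi_{ij}-C_{ij})^+=\psi_j^{(1)}-\psi_j^{(2)}.
\]
Summing over bidders gives $\sum_i\E[p_i]\le\SRev+(\beta_k-1)\Delta$.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Both upper bounds follow from Theorem~\ref{thm:bound}, using $\Delta\le\SRev$ for part (i). For the lower bounds, fix $\varepsilon>0$. By Section~\ref{subsec:assume}, there are bounded, independent values $Z$ and a single-buyer mechanism $(a,p)$ with
\[
\E[p]\ge(\beta_k-\varepsilon)\,r,\qquad r:=\sum_jr(Z_j)>0 .
\]

\paragraph{Part (i).}
Give bidder $1$ the values $Z$, and give every other bidder the value zero for all goods. Then $\SRev=r$ and $\Rev^D\ge(\beta_k-\varepsilon)r$.

\paragraph{Part (ii).}
Choose $c\ge0$ such that $r/(r+kc)=\delta$. Give bidder $1$ the values $Z_j+c$. Give bidders $2$ and $3$ the value $c$ for every good, and give any other bidder the value zero. Then $\psi_j^{(2)}=c$ and $\psi_j^{(1)}=c+(\psi_{1j}-c)^+$. By \eqref{eq:pi}, $\E[(\psi_{1j}-c)^+]=r(Z_j)$. Thus $\SRev=r+kc$ and $\Delta=r=\delta\,\SRev$.

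Offer bidder $1$ the options of $(a,p)$, with each price raised by $c\sum_ja_j$. Offer whatever remains of each good to bidder $2$ at a unit price of $c$. This is a dominant-strategy mechanism, and it earns $\E[p]+kc$. Therefore
\[
\frac{\Rev^D}{\SRev}\ge\frac{(\beta_k-\varepsilon)r+kc}{r+kc}=1+(\beta_k-1-\varepsilon)\,\delta .
\]
Letting $\varepsilon\to0$ proves both parts.\qed

\end{document}
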